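\documentclass[reqno,a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\wth}[1]{\widehat{\widetilde{#1}}}
\newcommand{\Gs}{G^{\mathrm{sc}}}

\title{Discrete Crum's Theorems for All Simple Lie Groups\\ and Exceptional Lattice Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

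\begin{document}
\maketitle

\begin{abstract}
We prove a discrete Crum's theorem for rational spectral problems with values in any complex simple Lie group. The Casorati determinant is replaced by an explicit sum over the weight lattice, which is linear in each fixed solution. A normalised $N$-step Darboux transformation exists if and only if this sum is nonzero, and it is then given by ratios of such sums. The background and the orders of the singularities are arbitrary. For $\mathfrak{sl}_2$ one recovers the Casoratians of Zhang, Peng and Zhang. For $E_7$ one obtains closed $N$-step formulae, on any seed, for the lattice potential and Schwarzian KdV equations over the exceptional Jordan algebra. We also construct real $N$-soliton solutions of the potential equation and prove that they are regular on the whole lattice.
\end{abstract}

\section{Introduction}
Darboux \cite{Dar} showed that one solution of a Schr\"odinger equation generates a new equation of the same kind. Crum \cite{Crum} showed that $N$ such steps can be made at once by means of Wronskians. For difference equations the Wronskian becomes the Casoratian $C(\phi_1,\dots,\phi_N)=\det(T^{k-1}\phi_j)$, where $T$ is the shift in $n$ \cite{Mat}. Zhang, Peng and Zhang \cite{ZPZ} developed this theory for two exactly discretised spectral problems. The first problem and its $N$-step transformation are
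\begin{equation}\label{shabat}
(-T^2-hT+a)\,\phi=\lambda\,\phi\,,\qquad
\phi[N]=\frac{C(\phi_1,\dots,\phi_N,\phi)}{C(\phi_1,\dots,\phi_N)}\,.
\end{equation}
From their theorems they obtained solutions of the lattice potential KdV (lpKdV), potential modified KdV and Schwarzian KdV (lSKdV) equations.

Much is known for the general linear group. There are $N$-step formulae for Darboux matrices of any size (see \cite{Cie}) and for all equations of the Adler--Bobenko--Suris list \cite{AN}. Third order problems and the associated lattice equations have been studied recently in \cite{NPZZ,SZN}. For other groups one can compose elementary factors \cite{DFG}, or pass to a faithful representation and solve a larger constrained linear system. Neither method gives the analogue of \eqref{shabat}, that is, a closed expression which is linear in each fixed solution.

In this paper we give such an expression for every simple Lie group. Suppose that the root system is simply laced and that the fixed solutions $\psi_j$, taken at $\lambda=\lambda_j$, lie in minuscule representations with highest weights $\omega_j$. Then the Casoratian is replaced by
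\begin{equation}\label{theta}
\Theta_\nu=\sum_{\mu_1+\dots+\mu_N=\nu}\ \prod_{i<j}\sigma(\mu_i,\mu_j)\,
(\lambda_i-\lambda_j)^{(\mu_i,\mu_j)-(\omega_i,\omega_j)}\ \prod_{j}\psi_j^{\mu_j}\,.
\end{equation}
Here $\psi_j^{\mu}$ is the component of weight $\mu$, $\sigma$ is an explicit sign, and $\nu$ fixes the behaviour of the transformation at $\lambda=\infty$. Formula \eqref{Xi} extends \eqref{theta} to singularities of any order. This includes the group $E_8$, which has no minuscule representation. Our main results are Theorems \ref{th:D} and \ref{th:crum}. They state that the transformation exists exactly when $\Theta_\nu\neq0$, express it through these sums, and show that every normalised Darboux matrix arises in this way. The remaining root systems follow by folding.

We apply this to the lpKdV and lSKdV equations over Jordan algebras. The equations themselves are not claimed to be new: see \cite{Adl,BS} for Jordan and noncommutative lattice equations, and \cite{BDPP} for cross-ratio systems in symmetric $R$-spaces. The case of interest is the $27$-dimensional Albert algebra. It does not embed in any associative algebra, so the formulae for the matrix equations do not specialise to it.

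The tools have a long history. We use the vertex operators of Frenkel, Kac and Segal \cite{FK,Seg}. The sum \eqref{theta} is a level one conformal block, and Lemma \ref{lem:ward} is the usual Ward identity \cite{FBZ}. Vertex operators give the solitons of the hierarchies of Kac and Wakimoto \cite{KW}, and tau functions are tied to Birkhoff factorisation \cite{HM}. Conformal blocks are generalised theta functions \cite{LS}, and \cite{Zhu} explains geometrically why level one is governed by the weight lattice. In type $A$, close relatives of our formulae occur for Schlesinger transformations \cite{JM}, isomonodromic tau functions \cite{GIL} and level one blocks \cite{RV}. Our contribution is the resulting Crum's theorem for an arbitrary group and background, together with the lattice solutions. We are not aware of these in the literature.

Section 2 introduces the generalised Casoratians, and Section 3 proves the discrete Crum's theorem. Sections 4 and 5 treat the Jordan lpKdV and lSKdV equations.

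\section{Darboux matrices and generalised Casoratians}
Let $\g$ be a complex simple Lie algebra of type $A$, $D$ or $E$. Let $\h$ be a Cartan subalgebra, $\Delta$ the set of roots, and $Q\subset P\subset\h$ the root and weight lattices, with $(\alpha,\alpha)=2$ for $\alpha\in\Delta$. Fix a bimultiplicative map $\varepsilon:Q\times Q\to\{\pm1\}$ with $\varepsilon(\beta,\beta)=(-1)^{(\beta,\beta)/2}$. There are root vectors such that \cite[\S7.8]{Kac}
\[
[E_\alpha,E_{-\alpha}]=-\alpha\,,\qquad (E_\alpha,E_{-\alpha})=-1\,,\qquad
[E_\alpha,E_\beta]=\varepsilon(\alpha,\beta)E_{\alpha+\beta}\quad(\alpha+\beta\in\Delta)\,.
\]
Let $G$ be the adjoint group and $\Gs$ its simply connected cover. For $\mu\in P$, the element $c^\mu\in G$ multiplies $E_\alpha$ by $c^{(\alpha,\mu)}$. We consider the spectral problem
\begin{equation}\label{sp}
\wt\Psi=L\,\Psi\,,\qquad L(n,\cdot)\in G(\CC(\lambda))\,,
\end{equation}
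where the tilde is the shift in $n$. A $G$-valued function is \emph{regular} at $c$ if it belongs to $G[[\lambda-c]]$.

\subsection{The spaces of fixed solutions}
For $\omega\in P$, let $F_\omega$ be the free module with basis $\ket\mu$, $\mu\in\omega+Q$, over the polynomial algebra in the symbols $x(-k)$, $k\geq1$, which are linear in $x\in\h$. We call $\omega$ the \emph{base} of these weights. Roots have base $0$, and bases are added when weights are added. For weights $\mu,\mu'$ with bases $\omega,\omega'$, put
\begin{equation}
\sigma(\mu,\mu')=\varepsilon(\mu-\omega,\mu'-\omega')\,(-1)^{(\omega,\,\mu'-\omega')}\,.
\end{equation}
This sign is bimultiplicative. Since $\varepsilon(\beta,\beta')\varepsilon(\beta',\beta)=(-1)^{(\beta,\beta')}$, it satisfies
\begin{equation}\label{sign}
\sigma(\mu,\alpha)=(-1)^{(\alpha,\mu)}\sigma(\alpha,\mu)\,,\qquad\alpha\in\Delta\,.
\end{equation}
The space $F_\omega$ is spanned by the coefficients of the generating series
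\[
\ket{\mu,y}=\exp\Big(\sum_{k\ge1}y_k(-k)\Big)\ket\mu\,,\qquad y_k\in\h\,.
\]
For $x\in\h$ and $k\geq1$, let $x(0)$ and $x(k)$ multiply this series by $(x,\mu)$ and $k(x,y_k)$ respectively. Define $E_\alpha(z)=\sum_kE_\alpha(k)z^{-k-1}$ by
\begin{equation}\label{vertex}
E_\alpha(z)\ket{\mu,y}=\sigma(\alpha,\mu)\,z^{(\alpha,\mu)}
\exp\Big(-\sum_{k\geq1}(\alpha,y_k)z^{-k}\Big)\,\big|\mu+\alpha,\,(y_k+\alpha z^k/k)_k\big\rangle\,.
\end{equation}
The Frenkel--Kac theorem (\cite{FK}, \cite[\S14.8]{Kac}) states that these operators satisfy
\begin{equation}\label{affine}
[X(k),Y(l)]=[X,Y](k+l)+k\,\delta_{k+l,0}\,(X,Y)\,,\qquad X,Y\in\g\,,
\end{equation}
on $F_0$, and act irreducibly there. For $\nu\in\omega+Q$ define the bijection
\begin{equation}\label{Tnu}
T_\nu:F_\omega\to F_0\,,\qquad\ket{\mu,y}\mapsto\sigma(\mu-\nu,\nu)\ket{\mu-\nu,y}\,.
\end{equation}
By \eqref{vertex}, conjugation by $T_\nu$ sends $E_\alpha(k)$ to $E_\alpha(k+(\alpha,\nu))$ and $x(k)$ to $x(k)+\delta_{k,0}(x,\nu)$. Hence \eqref{affine} and irreducibility hold on every $F_\omega$.

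Give $\ket\mu$ the degree $(\mu,\mu)/2$ and $x(-k)$ the degree $k$. Then $X(k)$ lowers the degree by $k$. The part of $F_0$ of degree at most one is $\CC\oplus\g$, where $X\in\g$ stands for $X(-1)\ket0$; in particular $E_\alpha$ stands for $\ket\alpha$. If $\omega\notin Q$, the part of $F_\omega$ of lowest degree is a minuscule representation $V_\omega$, with basis the $\ket\mu$ of shortest length.

We let $Xt^k$ act as $X(k)$, so that $\g((t))$ acts projectively on $F_\omega$. In the same way $\g((\lambda^{-1}))$ acts on the product $\overline F_\omega$ of the graded pieces, with $X\lambda^k$ acting as $X(k)$. The graded pieces are finite-dimensional, so exponentiation defines actions of $\Gs[[t]]$ on $F_\omega$ and of $\Gs[[\lambda^{-1}]]$ on $\overline F_\omega$. The centre of $\Gs$ acts by scalars, so elements of $G[[t]]$ and $G[[\lambda^{-1}]]$ act up to a factor. For such an element $g$, and a Laurent series $Y$ in the same variable,
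\begin{equation}\label{conj}
gYg^{-1}=\Ad(g)Y+\text{scalar}\,,\qquad T_\nu YT_\nu^{-1}=\Ad(\lambda^\nu)Y+\text{scalar}\,.
\end{equation}

\subsection{Kernels and one-step Darboux matrices}
A vector $\psi\in F_\omega$ is \emph{pure} if it is a nonzero multiple of $g\ket\gamma$, with $g\in G[[t]]$ and $\gamma\in\omega+Q$. We say that a $G$-valued function $D$ \emph{has kernel $\psi$ at $c$} if
\begin{equation}\label{kernel}
D\,g\,t^{-\gamma}\ \text{ is regular at }c\,,\qquad t=\lambda-c\,.
\end{equation}
This depends only on the line $\CC\psi$. Indeed, let $\mathfrak k(\psi)=\{Y\in\g((t)):Y\psi\in\CC\psi\}$. By \eqref{vertex}, $E_\alpha(k)\ket\gamma$ vanishes exactly when $k\geq-(\alpha,\gamma)$. Comparing weights and degrees, and using \eqref{conj}, we get $\mathfrak k(\psi)=\Ad(gt^{-\gamma})\,\g[[t]]$. As $G$ is closed in $GL(\g)$, condition \eqref{kernel} is equivalent to
\begin{equation}\label{kernel2}
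\mathfrak k(\psi)=\Ad(D^{-1})\,\g[[t]]\,.
\end{equation}
By the Cartan decomposition $G((t))=\bigcup_\gamma G[[t]]\,t^\gamma\,G[[t]]$, every rational $D$ has a kernel at every point. Two functions with the same kernel differ by a regular left factor. If $D$ has kernel $\psi$ and $R$ is regular, then $RD$ has kernel $\psi$ and $DR^{-1}$ has kernel $R\psi$.

For example, the pure vectors of $V_\omega$ form the cone over the highest weight orbit, and $G[[t]]$ acts on them through its value at $t=0$. A one-step Darboux matrix with kernel $g\ket\gamma\in V_\omega$ is $(\lambda-c)^\gamma g^{-1}$. For $\mathfrak{sl}_2$ this is a matrix of degree one in $\lambda$ which annihilates $\psi\in\CC^2$ at $\lambda=c$. For every $\g$, the vectors $s+X\in\CC\oplus\g$ with $X$ conjugate to a root vector are pure. Longer $\gamma$ correspond to singularities of higher order.

\subsection{The generalised Casoratian}
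Fix distinct $\lambda_1,\dots,\lambda_N\in\CC$ and bases $\omega_1,\dots,\omega_N$, and put $\omega=\sum\omega_j$. To the series $\ket{\mu_j,y_j}$ attach the $\h$-valued differential operator
\[
\nabla_j=\mu_j+\sum_{k\geq1}\frac{y_{j,k}}{(k-1)!}\,\partial_{\lambda_j}^k\,.
\]
Define a multilinear map $\Xi:F_{\omega_1}\times\dots\times F_{\omega_N}\to\overline F_\omega$ by its value on these series,
\begin{equation}\label{Xi}
\Xi=\prod_{i<j}\frac{\sigma(\mu_i,\mu_j)\exp\big[(\nabla_i,\nabla_j)\log(\lambda_i-\lambda_j)\big]}{(\lambda_i-\lambda_j)^{(\omega_i,\omega_j)}}\;
\Big|\sum_j\mu_j\,,\ \Big(\frac1k\sum_j\nabla_j\lambda_j^k\Big)_k\Big\rangle\,.
\end{equation}
Each $\nabla$ acts only on the logarithm or power next to it. The numbers $(\mu_i,\mu_j)-(\omega_i,\omega_j)$ are integers. Hence every component of $\Xi(\psi)=\Xi(\psi_1,\dots,\psi_N)$ is a polynomial in the $\lambda_j$ and the $(\lambda_i-\lambda_j)^{-1}$.

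For $\nu\in\omega+Q$, write the part of $\Xi$ of weight $\nu$ as $(\Theta_\nu+H_\nu(-1)+\cdots)\ket\nu$, with $\Theta_\nu\in\CC$ and $H_\nu\in\h$. We call $\Theta_\nu$ the \emph{generalised Casoratian}. If all $\psi_j$ lie in $V_{\omega_j}$, it is the sum \eqref{theta}, and $H_\nu$ is the same sum with the extra factor $\sum_j\lambda_j\mu_j$. By \eqref{Tnu},
\begin{equation}\label{Gamma}
T_\nu\Xi=\big(\Theta_\nu+\Gamma_\nu(-1)+\cdots\big)\ket0\,,\qquad
\Gamma_\nu=H_\nu+\sum_{\alpha\in\Delta}\sigma(\alpha,\nu)\,\Theta_{\nu+\alpha}\,E_\alpha\,,
\end{equation}
where the dots have degree at least two. We write $\Xi(\phi,\psi)$, $\Theta_\nu(\phi,\psi)$ and $\Gamma_\nu(\phi,\psi)$ when an extra vector $\phi$, attached to a point $z$, is put in the first place.

\begin{lemma}\label{lem:ward}
Let $Y$ be a $\g$-valued rational function whose finite poles are among the $\lambda_j$. Then
\begin{equation}\label{ward}
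Y\,\Xi(\psi)=\sum_j\Xi(\psi_1,\dots,Y\psi_j,\dots,\psi_N)\,,
\end{equation}
where $Y$ is expanded at $\infty$ on the left, and at $\lambda_j$ in the $j$-th term on the right. Moreover, $\Xi(\psi)\neq0$ whenever all $\psi_j$ are nonzero.
\end{lemma}
\begin{proof}
It suffices to prove \eqref{ward} for $\psi_j=\ket{\mu_j,y_j}$. The components of $R(z)=\Xi(\ket\alpha,\psi)$ are rational in $z$, with finite poles only at the $\lambda_j$. For large $z$,
\begin{equation}\label{large}
\exp\big[(\alpha,\nabla_j)\log(z-\lambda_j)\big]=z^{(\alpha,\mu_j)}\exp\Big(-\sum_{k\geq1}\frac{(\alpha,\nabla_j\lambda_j^k)}{k}\,z^{-k}\Big)\,.
\end{equation}
Comparison with \eqref{vertex} shows that the expansion of $R(z)$ at $\infty$ is $E_\alpha(z)\Xi(\psi)$.

Now put $z=\lambda_j+t$ and apply $E_\alpha(t)$ to $\psi_j$. The scalar factor in \eqref{vertex} is $\sigma(\alpha,\mu_j)\exp[(\alpha,\nabla_j)\log(z-\lambda_j)]$, and $\nabla_j$ is replaced by $\nabla_j+\alpha\exp(t\partial_{\lambda_j})$. By Taylor's formula, this replacement has two effects on \eqref{Xi}. It adds $\alpha$ and $\alpha z^k/k$ to the arguments of the last factor. It also produces the factors
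\[
\sigma(\mu_i,\alpha)\exp\big[(\nabla_i,\alpha)\log(\lambda_i-z)\big]\quad(i<j)\,,\qquad
\sigma(\alpha,\mu_i)\exp\big[(\alpha,\nabla_i)\log(z-\lambda_i)\big]\quad(i>j)\,.
\]
By \eqref{sign}, the first can be written in the same form as the second. Hence the expansion of $R(z)$ at $\lambda_j$ is $\Xi(\dots,E_\alpha(t)\psi_j,\dots)$.

The residue theorem for $f(z)R(z)\,dz$ now gives \eqref{ward} for $Y=fE_\alpha$. For $Y=f\alpha$ use $f\alpha=-[fE_\alpha,E_{-\alpha}]$; this commutator has no central term.

Suppose that $\Xi(\psi)=0$. Take $Y=fX$, where $f$ agrees with $(\lambda-\lambda_j)^k$ to high order at $\lambda_j$ and vanishes to high order at the other $\lambda_i$. Then \eqref{ward} gives $\Xi(\dots,X(k)\psi_j,\dots)=0$. If all $\psi_j$ are nonzero, irreducibility forces $\Xi(\ket{\omega_1},\dots,\ket{\omega_N})=0$, which contradicts \eqref{Xi}.
\end{proof}

\section{$N$-step Darboux transformation and discrete Crum's theorem}
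\subsection{The case of $\mathfrak{sl}_2$}
We first identify \eqref{theta} in rank one. Let $\omega_j=\alpha/2$, and let $\psi_j^\pm$ be the components of weight $\pm\alpha/2$. Then $\sigma(\alpha/2,-\alpha/2)=-1$, and the other three signs are $+1$. For $p+q=N$ and $\nu=(p-q)\alpha/2$, the Laplace expansion gives
\[
\Theta_\nu=\sum_{|I|=p}\frac{\prod_{i\in I}\psi_i^+\prod_{j\notin I}\psi_j^-}{\prod_{i\in I,\,j\notin I}(\lambda_j-\lambda_i)}
=\pm\frac{\det\big(\psi_j^+,\dots,\lambda_j^{p-1}\psi_j^+,\psi_j^-,\dots,\lambda_j^{q-1}\psi_j^-\big)}{\prod_{i<j}(\lambda_i-\lambda_j)}\,.
\]
Take $p-q\in\{0,1\}$ and $(\psi_j^+,\psi_j^-)=(\phi_j,T\phi_j)$, with $\phi_j$ solving the equation in \eqref{shabat}. In the list $\phi,T\phi,\lambda\phi,\lambda T\phi,\dots$, the $k$-th entry equals $\pm T^{k-1}\phi$ modulo the earlier ones. So the determinant is $\pm C(\phi_1,\dots,\phi_N)$. Formula \eqref{Dmin} below then contains $\phi[N]$ of \eqref{shabat}, up to the factor $\pm\prod_j(z-\lambda_j)$. The bordered determinant in the second theorem of \cite{ZPZ} is also proportional to a Casoratian, with one more solution taken at $\lambda=0$.

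\subsection{The general case}
\begin{theorem}\label{th:D}
Let $\psi_j\in F_{\omega_j}$ be pure and let $\nu\in\omega+Q$. Consider functions $D\in G(\CC(\lambda))$ which have kernel $\psi_j$ at $\lambda_j$, are regular at all other finite points, and satisfy
\begin{equation}\label{norm}
D=W^{-1}\lambda^\nu\,,\qquad W^{-1}=\exp\big(S\lambda^{-1}+O(\lambda^{-2})\big)\ \text{ at }\infty\,,\quad S\in\g\,.
\end{equation}
Such a $D$ exists if and only if $\Theta_\nu\neq0$. It is then unique, and
\begin{equation}\label{S}
S=-\Gamma_\nu/\Theta_\nu\,.
\end{equation}
For $X\in\g$ and $z\neq\lambda_1,\dots,\lambda_N$,
\begin{equation}\label{Dad}
\Ad(D(z))X=\frac{\Theta_\nu\,\Gamma_\nu(X,\psi)-\Theta_\nu(X,\psi)\,\Gamma_\nu}{\Theta_\nu^2}\,.
\end{equation}
For $\phi$ in a minuscule representation $V_{\omega_0}$, with the sum taken over its weights,
\begin{equation}\label{Dmin}
D(z)\,\phi=\prod_j(z-\lambda_j)^{(\omega_0,\omega_j)}\sum_\mu\sigma(\mu,\nu)\,
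\frac{\Theta_{\nu+\mu}(\phi,\psi_1,\dots,\psi_N)}{\Theta_\nu(\psi_1,\dots,\psi_N)}\,\ket\mu\,.
\end{equation}
\end{theorem}
In \eqref{Dmin}, $W$ is lifted to $\Gs$ by $W(\infty)=1$, and the same branch of $\log z$ is used on both sides near $\infty$.

\begin{proof}
\textbf{Step 1.} If $D$ and $D'$ both have the stated properties, then $D'D^{-1}$ is regular everywhere and equals $1$ at $\infty$. Hence $D'=D$.

By Grothendieck's theorem \cite{Gro}, every $G$-bundle on $\mathbb P^1$ is induced from $\mathcal O(1)$ by a cocharacter. Apply this to the bundle with transition functions $g_j(\lambda-\lambda_j)^{-\gamma_j}$ at $\lambda_j$ and $\lambda^{-\nu}$ at $\infty$, where $\psi_j\in\CC\,g_j\ket{\gamma_j}$. We obtain a rational $D$ with the required behaviour at all finite points, and with
\begin{equation}\label{birk}
D=\lambda^\eta\,W^{-1}\lambda^\nu\,,\qquad\eta\in P\,,\quad W\in G[[\lambda^{-1}]]\,.
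\end{equation}

\textbf{Step 2.} We show that any $D$ as in \eqref{birk} satisfies
\begin{equation}\label{key}
T_\nu\,\Xi(\psi)=c\,W\ket\eta\,,\qquad c\neq0\,.
\end{equation}
Every $Y\in\Ad(D^{-1})\g[\lambda]$ lies in $\mathfrak k(\psi_j)$ for each $j$, by \eqref{kernel2}. By Lemma \ref{lem:ward}, $\Xi(\psi)$ is a nonzero eigenvector of all such $Y$. By \eqref{conj}, $v=W^{-1}T_\nu\Xi(\psi)$ is therefore an eigenvector of $\Ad(\lambda^{-\eta})\g[\lambda]$.

This algebra contains $\h$, so $v$ has a definite weight. It also contains $E_\alpha(k)$ for $k\geq-(\alpha,\eta)$. These operators change the weight, so they annihilate $v$. Hence so do
\[
\big[E_\alpha(k-(\alpha,\eta)),\,E_{-\alpha}((\alpha,\eta))\big]=-\alpha(k)+(\alpha,\eta)\,\delta_{k,0}\,,\qquad k\geq0\,.
\]
Thus $v$ has weight $\eta$ and does not depend on the symbols $x(-k)$. This proves \eqref{key}.

The right side of \eqref{key} starts in degree $(\eta,\eta)/2$. So $\Theta_\nu\neq0$ if and only if $\eta=0$. In that case, replacing $D$ by $W(\infty)D$ gives \eqref{norm}. Conversely, \eqref{norm} is an instance of \eqref{birk} with $\eta=0$. With this normalisation $W\ket0=(1-S(-1)+\cdots)\ket0$, and \eqref{Gamma} gives $c=\Theta_\nu$ and \eqref{S}.

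\textbf{Step 3.} Put $X'=\Ad(D(z))X$ and $Y=(\lambda-z)^{-1}\Ad(D(\lambda)^{-1})X'$. Then $Y\in\mathfrak k(\psi_j)$ at $\lambda_j$, and $Y\ket0=X(-1)\ket0$ at $z$. Since $\Xi(\ket0,\psi)=\Xi(\psi)$, Lemma \ref{lem:ward} for $N+1$ points gives $\Xi(X,\psi)=(Y+\text{scalar})\,\Xi(\psi)$. Now $\Ad(\lambda^\nu)Y=X'\lambda^{-1}+O(\lambda^{-2})$. Apply $T_\nu$ and compare degrees zero and one. For some scalar $c'$,
\[
\Theta_\nu(X,\psi)=c'\,\Theta_\nu\,,\qquad\Gamma_\nu(X,\psi)=\Theta_\nu X'+c'\,\Gamma_\nu\,.
\]
Eliminating $c'$ gives \eqref{Dad}.

\textbf{Step 4.} For $v\in F_0$, let $\mathcal B(\phi,v)$ be the component in $V_{\omega_0}$ of $\Xi(\phi,v)$, taken at the two points $z$ and $0$. Then $\mathcal B(\phi,\ket0)=\phi$. For $k\geq1$, Lemma \ref{lem:ward} with $Y=X\lambda^{-k}$ gives $\mathcal B(\phi,X(-k)v)=-z^{-k}\mathcal B(X\phi,v)$, because $X(-k)$ raises the degree. Hence, as series in $z^{-1}$,
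\begin{equation}\label{B1}
\mathcal B(\phi,T_\nu\Xi(\psi))=\Theta_\nu\,\mathcal B(\phi,W\ket0)=\Theta_\nu\,W(z)^{-1}\phi\,.
\end{equation}
On the other hand, \eqref{Xi} gives
\[
\mathcal B(\ket{\mu_0},\ket{\beta,y})=\sigma(\mu_0,\beta)\,z^{(\mu_0,\beta)}\exp\Big(-\sum_k(\mu_0,y_k)z^{-k}\Big)\ket{\mu_0+\beta}
\]
if $\mu_0+\beta$ is a weight of $V_{\omega_0}$, and zero otherwise. Insert $T_\nu\Xi(\psi)$, for which $\beta=\sum_{j\geq1}\mu_j-\nu$. The signs combine as
\[
\sigma(\beta,\nu)\,\sigma(\mu_0,\beta)=\sigma(\mu_0+\beta,\nu)\prod_{j\geq1}\sigma(\mu_0,\mu_j)\,.
\]
Using \eqref{large} with $\mu_0$ in place of $\alpha$, we find
\[
\mathcal B(\ket{\mu_0},T_\nu\Xi(\psi))=z^{-(\mu_0,\nu)}\prod_j(z-\lambda_j)^{(\omega_0,\omega_j)}\sum_\mu\sigma(\mu,\nu)\,\Theta_{\nu+\mu}(\ket{\mu_0},\psi)\ket\mu\,.
\]
Together with \eqref{B1}, this is \eqref{Dmin}.
\end{proof}

Let $L$ be regular at $\lambda_j$ for all $n$. A \emph{fixed solution} of \eqref{sp} at $\lambda_j$ is a sequence of pure vectors $\psi_j(n)$ with $\wt\psi_j\in\CC L\psi_j$, where $L$ is expanded at $\lambda_j$. Any pure initial value determines one.

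\begin{theorem}[Discrete Crum's theorem]\label{th:crum}
Let $\psi_1,\dots,\psi_N$ be fixed solutions of \eqref{sp} at distinct points $\lambda_1,\dots,\lambda_N$, and let $\nu\in\omega+Q$. Wherever $\Theta_\nu\wt\Theta_\nu\neq0$, the matrix $D$ given by \eqref{Dad} or \eqref{Dmin} defines a map
\[
\Psi\mapsto\Psi[N]=D\,\Psi\,,\qquad L\mapsto L[N]=\wt D\,L\,D^{-1}
\]
with the following properties.
\begin{enumerate}
\item At every finite point $c$ one has $L[N]\in G[[\lambda-c]]\,L\,G[[\lambda-c]]$. In particular $L[N]$ is regular at the $\lambda_j$.
\item At infinity, $L[N]=\wt W^{-1}\lambda^\nu L\lambda^{-\nu}\,W$, with $W$ as in \eqref{norm} and \eqref{S}.
\end{enumerate}
Conversely, let $D(n,\cdot)$ be rational, of the form \eqref{norm} for some $\nu\in P$, and regular at all finite points other than the $\lambda_j$. If $L$ and $\wt DLD^{-1}$ are regular at the $\lambda_j$, then $D$ is obtained in this way.
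\end{theorem}
\begin{proof}
Both $\wt DL$ and $D$ have kernel $\psi_j$ at $\lambda_j$, so $L[N]$ is regular there. At the other finite points $D$ and $\wt D$ are regular. The second property follows from \eqref{norm}.

For the converse, let $D$ have kernel $\psi_j\in F_{\omega_j}$ at one site. Since $\wt D=L[N]\,DL^{-1}$, the kernel of $\wt D$ is $L\psi_j$, and similarly for the backward shift. So the kernels form fixed solutions. The restriction of $D$ to a large circle has class $\nu$ in $\pi_1(G)=P/Q$, and its restriction to a small circle around $\lambda_j$ has class $\omega_j$. Hence $\nu\in\omega+Q$, and Theorem \ref{th:D} applies.
\end{proof}

For $\nu=0$ the type of $L$ is thus preserved at every point of $\mathbb P^1$. Section 4 shows how a nonzero $\nu$ is used.

The adjoint groups of types $B_r$, $C_r$, $F_4$ and $G_2$ are the identity components $G'$ of the fixed points of a diagram automorphism $\vartheta$ in types $D_{r+1}$, $A_{2r-1}$, $E_6$ and $D_4$. Their cocharacters are the $\vartheta$-invariant elements of $P$.

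\begin{corollary}
Theorems \ref{th:D} and \ref{th:crum} hold for $G'$, with the same formulae, if $\nu$ is $\vartheta$-invariant and pure vectors are formed with $g\in G'[[t]]$ and $\vartheta$-invariant $\gamma$.
\end{corollary}
\begin{proof}
The function $\vartheta(D)$ also satisfies \eqref{kernel} and \eqref{norm}, so $\vartheta(D)=D$ by uniqueness. As $D\lambda^{-\nu}$ equals $1$ at infinity, it takes its values in the identity component $G'$. For the converse, use the Cartan decomposition of $G'((t))$.
\end{proof}

\begin{rmk}
By uniqueness, $D$ does not depend on the order of the $\psi_j$. This is Bianchi permutability. Also, $D$ involves the $\psi_j$ at one site only, so Theorem \ref{th:crum} applies to any number of lattice directions at once.
\end{rmk}

\begin{rmk}
The same matrix, with $\nu=0$, transforms $\Psi_x=(\lambda A+U)\Psi$. If $\Phi$ is a fundamental solution and $\psi_j=\Phi\,\psi_j^0$, then the kernel of $D\Phi$ at $\lambda_j$ is independent of $x$. So $(D\Phi)_x(D\Phi)^{-1}$ is polynomial in $\lambda$, and \eqref{S} gives $U[N]=U+[A,\Gamma_0]/\Theta_0$. Taking for $A$ the highest root vector gives a Crum formula for the Drinfeld--Sokolov operator of any simple Lie algebra.
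\end{rmk}

\section{Connection to the Jordan lpKdV equation}
Let $\varpi$ be a minuscule weight, and let $\g=\g_-\oplus\g_0\oplus\g_+$ be the decomposition into eigenspaces of $\operatorname{ad}\varpi$. Assume that $2\varpi$ is the neutral element of an $\mathfrak{sl}_2$-triple, with raising element $\one\in\g_+$. The triple defines a homomorphism $PGL_2\to G$. Let $\iota$ be the image of $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, and put $\overline x=\Ad(\iota)x$.

Then $J=\g_+$ is a Jordan algebra with unit $\one$ and product $\frac12[[x,\overline\one],y]$. Types $A$ and $D$ give full matrix algebras, spin factors and complexified quaternionic Hermitian matrices. Type $E_7$ gives the Albert algebra. There $V=V_\varpi$ has dimension $56$, and the exponents in \eqref{theta} are $0,-1,-2,-3$.

We identify $v\in J$ with the line of $e^v\ket{-\varpi}$ in $V$, and call such lines \emph{finite}. We write $\infty$ for the line of $\ket\varpi$, and $G_\infty$ for its stabiliser. The following facts are standard \cite{Koe,Loos}.
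\begin{enumerate}
\item[(J1)] $y=x^{-1}$ in $J$ if and only if $[x,\overline y]=2\varpi$.
\item[(J2)] A pure line is finite if and only if its $\ket{-\varpi}$-component is nonzero. The group $G_\infty$ acts on $J$ by affine maps.
\item[(J3)] $e^x\cdot v=v+x$, $\ c^\varpi\cdot v=cv$ and $\iota\cdot0=\infty$. The line $\iota\cdot v$ is finite if and only if $v$ is invertible, and then it is $v^{-1}$.
\end{enumerate}

\subsection{Lax pair}
Let the hat be the shift in a second variable $m$. Let $a=a(n)$ and $b=b(m)$, with $a\neq b$ everywhere. The Jordan lpKdV equation for $w:\ZZ^2\to J$ is
\begin{equation}\label{H1}
\wth w-w=(a-b)\,(\wh w-\wt w)^{-1}\,.
\end{equation}
For $J=\CC$ this is the non-autonomous lpKdV equation of \cite{ZPZ}. Put
\[
B(u,v;c)=e^u\,(c-\lambda)^\varpi\,\iota\,e^{-v}\ :\quad x\mapsto u+(c-\lambda)(x-v)^{-1}\,.
\]
This function has kernel $e^v\ket{-\varpi}$ at $c$, and no other finite singularity. Since $\overline\varpi=-\varpi$,
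\begin{equation}\label{two}
B(v,s;c')\,B(u,v;c)=e^v\exp\Big(\frac{\overline{s-u}}{\lambda-c'}\Big)\Big(\frac{\lambda-c'}{\lambda-c}\Big)^{\varpi}e^{-v}\,.
\end{equation}
Equation \eqref{H1} implies
\begin{equation}\label{zc}
\wt M\,L=\wh L\,M\,,\qquad L=B(w,\wt w;a)\,,\quad M=B(w,\wh w;b)\,.
\end{equation}
To see this, put $x=\wh w-\wt w$. By (J1), $(x,2\varpi,\overline{x^{-1}})$ is an $\mathfrak{sl}_2$-triple. After conjugation by $e^{-\wt w}$ and use of \eqref{two}, equation \eqref{zc} is the image, under the corresponding homomorphism $PGL_2\to G$, of the identity
\[
\begin{pmatrix}\lambda-b&0\\a-b&\lambda-a\end{pmatrix}=
\begin{pmatrix}1&1\\0&1\end{pmatrix}\begin{pmatrix}\lambda-a&0\\a-b&\lambda-b\end{pmatrix}\begin{pmatrix}1&-1\\0&1\end{pmatrix}.
\]

\subsection{$N$-step formula}
Take all bases equal to $\varpi$. Let $\nu=0$ for even $N$ and $\nu=-\varpi$ for odd $N$. Since $2\varpi\in Q$, we have $\nu\in N\varpi+Q$, and $\sigma(\alpha,\nu)=\varepsilon(\alpha,\nu-N\varpi)$. For $w\in J$ and pure $\psi_j\in V$ with $\Theta_\nu\neq0$, define
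\begin{equation}\label{wN}
w[N]=\begin{cases}
\displaystyle w-\sum_{(\alpha,\varpi)=-1}\sigma(\alpha,\nu)\,\frac{\Theta_{\nu+\alpha}}{\Theta_\nu}\,\overline{E_\alpha}\,,&N\text{ even},\\[4mm]
\displaystyle\sum_{(\alpha,\varpi)=1}\sigma(\alpha,\nu)\,\frac{\Theta_{\nu+\alpha}}{\Theta_\nu}\,E_\alpha\,,&N\text{ odd}.
\end{cases}
\end{equation}
Put $\mathcal D=D$ for even $N$, and $\mathcal D=e^w\iota\,(-1)^\varpi D$ for odd $N$.

The corresponding step by step construction starts from $w_0=w$ and sets
\begin{equation}\label{chain}
w_k=\text{the line of }(B_{k-1}\cdots B_1)|_{\lambda=\lambda_k}\,\psi_k\,,\qquad B_k=B(w_{k-1},w_k;\lambda_k)\,.
\end{equation}
It can be continued as long as the lines $w_k$ are finite.

\begin{lemma}\label{lem:chain}
If $w_1,\dots,w_N$ are finite, then $\Theta_\nu\neq0$, $w_N=w[N]$ and $B_N\cdots B_1=\mathcal D$.
\end{lemma}
\begin{proof}
By construction $B_N\cdots B_1$ has kernel $\psi_j$ at $\lambda_j$, and no other finite singularity. Conjugation by $e^v$ does not change the $\g_-$-component of an element of $\g$. So \eqref{two} shows that, for even $k$,
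\[
B_k\cdots B_1=\exp\big(X\lambda^{-1}+O(\lambda^{-2})\big)\,,\qquad X_-=\overline{w_k-w_0}\,.
\]
For even $N$ the claim now follows from Theorem \ref{th:D} and \eqref{Gamma}.

For odd $N$, let $A=B_{N-1}\cdots B_1$, with $X$ as above, and let $D'=(-1)^\varpi\iota\,e^{-w_0}B_NA$. Then $D'=e^{-X_-}(\lambda-\lambda_N)^{-\varpi}e^{-w_N}A$, and so
\[
D'\lambda^\varpi=e^{-X_-}\exp\Big(\frac{-w_N}{\lambda-\lambda_N}\Big)\Big(1-\frac{\lambda_N}{\lambda}\Big)^{-\varpi}\lambda^{-\varpi}A\lambda^\varpi\,.
\]
Here $\lambda^{-\varpi}A\lambda^\varpi=\exp(X_-+Z\lambda^{-1}+O(\lambda^{-2}))$ with $Z\in\g_-\oplus\g_0$. Hence $D'$ satisfies \eqref{norm} with $\nu=-\varpi$ and $S_+=-w_N$. Theorem \ref{th:D} again gives the claim.
\end{proof}

\begin{theorem}\label{th:H1}
Let $w$ be any solution of \eqref{H1}. Let $\lambda_1,\dots,\lambda_N$ be distinct, and different from all values of $a$ and $b$. Let $\psi_j:\ZZ^2\to V$ be a fixed solution of the pair $L,M$ at $\lambda_j$. Then $w[N]$ satisfies \eqref{H1} on every square at whose four vertices $\Theta_\nu\neq0$. Its Lax matrices there are $\wt{\mathcal D}L\mathcal D^{-1}$ and $\wh{\mathcal D}M\mathcal D^{-1}$.
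\end{theorem}
\begin{proof}
Fix a square. First let $N=1$, with $\psi_1$ spanning a finite line $v$ at each of the four vertices. By (J3), the relation $\wt v=L|_{\lambda_1}\cdot v$ reads $\wt v-w=(a-\lambda_1)(v-\wt w)^{-1}$. This is \eqref{H1} with $b$ replaced by $\lambda_1$. So \eqref{zc} gives
\begin{equation}\label{edge}
B(\wt w,\wt v;\lambda_1)\,B(w,\wt w;a)=B(v,\wt v;a)\,B(w,v;\lambda_1)\,,
\end{equation}
and likewise on the other three edges. Put $\lambda=b$ in \eqref{edge} and apply both sides to $\wh w$. On the left, $\wh w\mapsto\wth w\mapsto\wth v$. On the right, $\wh w\mapsto\wh v\mapsto B(v,\wt v;a)|_{b}\cdot\wh v$. By (J3), $\wh v-\wt v$ is invertible and $v$ satisfies \eqref{H1}.

By \eqref{edge}, the vectors $B_1\psi_j$, $j\geq2$, are fixed solutions for $v$, so the argument can be repeated. With Lemma \ref{lem:chain}, this proves the theorem when all $w_k$ are finite at the four vertices.

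The $\psi_j$ are determined up to scale by their values at one vertex. Given $\psi_1,\dots,\psi_{k-1}$, finiteness of $w_k$ at the four vertices excludes four hyperplane sections of the irreducible cone of pure vectors. So the data treated so far are dense. By (J1), equation \eqref{H1} is equivalent to the polynomial equation
\[
\big[\,\wh w-\wt w\,,\ \overline{\wth w-w}\,\big]=2(a-b)\,\varpi\,.
\]
By \eqref{wN} and \eqref{Dad}, $w[N]$ and $\mathcal D$ are continuous in the data wherever $\Theta_\nu\neq0$. Both assertions therefore pass to the limit.
\end{proof}

Formula \eqref{wN} thus remains valid when an intermediate step of \eqref{chain} breaks down.

\subsection{Soliton solutions}
Let $J_\RR$ be a Euclidean real form of $J$. For $E_7$, this is the algebra of Hermitian $3\times3$ octonionic matrices. Let $\Omega$ be its open cone of invertible squares, and write $x>0$ for $x\in\Omega$. The cone is self-dual, and inversion preserves it and reverses its order. Inversion also exchanges the two tubes $J_\RR\pm i\Omega$ \cite[Chs.~III, X]{FKo}.

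Take $p\neq q$ and $0<\kappa_1<\dots<\kappa_N<\min(p,q)$. We use the seed
\[
w=-(pn+qm)\one\,,\qquad a=-p^2\,,\quad b=-q^2\,,\qquad\lambda_j=-\kappa_j^2\,.
\]
Its Lax matrices lie in the image of $PGL_2$. Let $c_j$ be the element $x\mapsto-\kappa_j\one+2\kappa_j(\one+x)^{-1}$ of that image. A $2\times2$ computation shows that $c_j^{-1}e^{-\wt w}Le^wc_j$, at $\lambda_j$, is the dilation by $(p-\kappa_j)/(p+\kappa_j)$, and similarly for $M$. So, for any $C_j\in J$,
\begin{equation}\label{psi}
\psi_j=e^w\,c_j\,e^{\rho_jC_j}\ket{-\varpi}\,,\qquad
\rho_j=\Big(\frac{p-\kappa_j}{p+\kappa_j}\Big)^n\Big(\frac{q-\kappa_j}{q+\kappa_j}\Big)^m\,,
\end{equation}
is a fixed solution. For the Albert algebra, $w[N]$ depends on $27N$ constants besides the $\kappa_j$. The next proof adapts the use of Herglotz functions for scalar reflectionless potentials \cite{Mar}.

\begin{proposition}\label{prop:reg}
Suppose that $(-1)^{j-1}C_j>0$ for all $j$. Then $\Theta_\nu\neq0$ on all of $\ZZ^2$, and \eqref{wN}, \eqref{psi} define a $J_\RR$-valued solution of \eqref{H1} with
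\[
-(\kappa_1+\dots+\kappa_N)\one<w[N]-w<(\kappa_1+\dots+\kappa_N)\one\,.
\]
\end{proposition}
\begin{proof}
Fix a site and put $\kappa_0=0$. We prove by induction on $k$ that $w_1,\dots,w_k$ in \eqref{chain} are finite and real, and that the following holds. For $\kappa\notin[-\kappa_k,\kappa_k]$, the line $f_k(\kappa)=(B_k\cdots B_1)|_{\lambda=-\kappa^2}\cdot(w+\kappa\one)$ is finite and has the form
\begin{equation}\label{herg}
f_k(\kappa)=\kappa\one+r-\sum_i\frac{R_i}{\kappa-s_i}\,,\qquad r\in J_\RR\,,\quad R_i\geq0\,,\quad s_i\in[-\kappa_k,\kappa_k]\,.
\end{equation}
Moreover, $f_k(-\kappa)<f_k(\kappa)$ for $\kappa>\kappa_k$. All this is clear for $k=0$.

\textbf{Step 1.} Put $f_\pm=f_k(\pm\kappa_{k+1})$ and $d=f_+-f_->0$. The elements
\[
g=(B_k\cdots B_1)|_{\lambda_{k+1}}\,e^w\,c_{k+1}\,,\qquad g':x\mapsto f_-+(d^{-1}+x)^{-1}
\]
of $G$ both send $0$ to $f_+$ and $\infty$ to $f_-$. By (J2), $g'^{-1}g$ acts linearly on $J$. Each of $g'$, $c_{k+1}$ and $B_i|_{\lambda_{k+1}}$ exchanges the two tubes, because $\lambda_i-\lambda_{k+1}>0$. So $g'^{-1}g$ maps $J_\RR+i\Omega$ onto $J_\RR+(-1)^ki\Omega$.

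It follows that $g'^{-1}g$ preserves $J_\RR$, the largest real subspace in the closure of either tube, and maps $(-1)^k\Omega$ onto $\Omega$. Hence $w_{k+1}=g\cdot(\rho_{k+1}C_{k+1})=g'\cdot x$ for some $x>0$. Thus $w_{k+1}$ is finite and real, and
\begin{equation}\label{between}
f_-<w_{k+1}<f_+\,.
\end{equation}

\textbf{Step 2.} Put $K(\kappa)=(f_k(\kappa)-w_{k+1})/(\kappa^2-\kappa_{k+1}^2)$. Its poles are simple. Its residues at $\pm\kappa_{k+1}$ are positive by \eqref{between}, and its residue at $s_i$ is $R_i/(\kappa_{k+1}^2-s_i^2)\geq0$. Since $K=\kappa^{-1}\one+O(\kappa^{-2})$, it is the sum of its principal parts, and the residues add up to $\one$. Consequently $\operatorname{Im}K<0$ in the upper half plane, and
\begin{equation}\label{Kbound}
\pm K(\pm\kappa)\geq(\kappa+\kappa_{k+1})^{-1}\one\qquad\text{for }\kappa>\kappa_{k+1}\,.
\end{equation}
So $K$ is invertible off $[-\kappa_{k+1},\kappa_{k+1}]$, and there $f_{k+1}=w_k+K^{-1}$. This is a real rational function, equal to $\kappa\one+O(1)$ at infinity, with positive imaginary part in the upper half plane. Its scalar product with any element of $\Omega$ has only simple real poles, with negative residues. By self-duality, $f_{k+1}$ has the form \eqref{herg}. Finally, \eqref{Kbound} gives $f_{k+1}(-\kappa)<w_k<f_{k+1}(\kappa)$ for $\kappa>\kappa_{k+1}$. This completes the induction.

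\textbf{Step 3.} Lemma \ref{lem:chain} and Theorem \ref{th:H1} show that $\Theta_\nu\neq0$ and that $w[N]=w_N$ is a real solution. From \eqref{between} and \eqref{Kbound} we get $\pm(w_1-w_0)<\kappa_1\one$, and $\pm(w_{k+1}-w_{k-1})<(\kappa_{k+1}+\kappa_k)\one$ for $k\geq1$. Adding the inequalities along $w_N,w_{N-2},\dots$ gives the bound.
\end{proof}

\section{Connection to the Jordan lSKdV equation}
Assume that $a$, $b$ and the $\lambda_j$ are nonzero. Let $w$ solve \eqref{H1}, and let $\Phi:\ZZ^2\to G$ solve its Lax pair at $\lambda=0$. Put $\zeta=\Phi^{-1}\cdot\infty$. If $\zeta$ is finite at the vertices of a square, then
\begin{equation}\label{Q1}
(a-b)\,(\wth\zeta-\zeta)^{-1}=a\,(\wh\zeta-\zeta)^{-1}-b\,(\wt\zeta-\zeta)^{-1}\,.
\end{equation}
Indeed, the definition of $L$ and $M$ shows that $\Phi$ sends $\wt\zeta$, $\wh\zeta$ and $\wth\zeta$ to
\[
\wt w\,,\qquad\wh w\,,\qquad\wt w+a(\wth w-w)^{-1}=\frac{a\wh w-b\wt w}{a-b}\,.
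\]
The element $\iota\,e^{-\zeta}\Phi^{-1}$ lies in $G_\infty$, so it preserves the affine relation between these three points. By (J3) this gives \eqref{Q1}. For $J=\CC$, equation \eqref{Q1} is the cross-ratio equation $a(\wth\zeta-\wh\zeta)(\wt\zeta-\zeta)=b(\wth\zeta-\wt\zeta)(\wh\zeta-\zeta)$ of \cite{ZPZ}.

\begin{proposition}
In the setting of Theorem \ref{th:H1}, put $\nu'=-\varpi-\nu$ and
\begin{equation}\label{zN}
\zeta[N]=\sum_{(\alpha,\varpi)=1}\frac{\Theta_{\nu'}\big(\Phi E_{-\alpha}\ket\varpi,\psi_1,\dots,\psi_N\big)}{\Theta_{\nu'}\big(\Phi\ket\varpi,\psi_1,\dots,\psi_N\big)}\,E_\alpha\,,
\end{equation}
where the first argument is attached to the point $z=0$. Then $\zeta[N]$ satisfies \eqref{Q1} on every square at whose vertices $\Theta_\nu$ and the denominator of \eqref{zN} are nonzero.
\end{proposition}
\begin{proof}
By Theorem \ref{th:H1}, $\Phi'=\mathcal D|_{\lambda=0}\,\Phi$ solves the Lax pair of $w[N]$ at $\lambda=0$. It suffices to show that $\Phi'^{-1}\cdot\infty=\zeta[N]$.

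Let $\ell_\pm$ be the coefficients of $\ket{\pm\varpi}$, viewed as linear forms on $V$. Up to factors, $G_\infty$ preserves $\ell_-$, and $\iota$ exchanges $\ell_-$ and $\ell_+$. So \eqref{Dmin} shows, for both parities of $N$, that $\ell_-(\Phi'\phi)$ is a fixed nonzero multiple of $\Theta_{\nu'}(\Phi\phi,\psi)$.

By (J2), the denominator of \eqref{zN} is therefore nonzero exactly when $\Phi'\in G_\infty\iota\,G_\infty$. Then $\Phi'\in G_\infty\iota\,e^{-x}$, where $x=\Phi'^{-1}\cdot\infty=\sum x_\alpha E_\alpha$. Hence $\Theta_{\nu'}(\Phi\phi,\psi)$ is proportional to $\ell_+(e^{-x}\phi)$. The latter equals $1$ for $\phi=\ket\varpi$ and $x_\alpha$ for $\phi=E_{-\alpha}\ket\varpi$. So $x=\zeta[N]$.
\end{proof}

\section{Concluding remarks}
The Casoratian of the discrete Crum's theorem is the rank one case of a sum attached to any root system. For every simple group, this sum decides whether the $N$-step transformation exists and gives it in closed form. For $E_7$ it solves the lattice KdV equations over the Albert algebra on any seed.

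Our proof requires a rational spectral parameter, so it does not cover elliptic Lax pairs such as that of Q4. The sign condition of Proposition \ref{prop:reg} is sufficient for regularity, and we do not claim that it is necessary. For $E_8$, $F_4$ and $G_2$ we have given the transformations, but have not written the resulting zero-curvature conditions in a form as compact as \eqref{H1}. Finding such forms is a natural next problem.

\end{document}
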